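\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\BX}{\cB\langle X\rangle}
\newcommand{\Dist}{\Sigma_{alg}(\cB)}
\newcommand{\Moeb}{\operatorname{Moeb}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Positivity of convolution powers]{Positivity of operator-valued
free convolution powers, by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L54.}


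\begin{abstract}
Let $\mu$ be a positive distribution over a unital $C^*$-algebra $\cB$,
and let $\eta:\cB\to\cB$ be a linear map such that $\eta-1$ is completely
positive. Anshelevich, Belinschi, Fevrier and Nica proved that the free
convolution power $\mu^{\boxplus\eta}$ is again positive, and that it is
bounded if $\mu$ is.

We derive this theorem directly from the moment-cumulant formula. A
triangular change of variables turns the form $\mu[P^*Q]$ into a geometric
series in the free cumulants of $\mu$. A resolvent identity compares this
series with the one for $\mu^{\boxplus\eta}$, and positivity follows by
induction on the degree. The argument uses no Fock space, free product,
Boolean probability or analytic function theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convolution powers and positivity}

Voiculescu's $R$-transform \cite{V1986} turns the free additive
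convolution $\boxplus$ into addition. For a compactly supported
probability measure $\mu$ on $\bR$, this suggests defining
$\mu^{\boxplus t}$ by $R_{\mu^{\boxplus t}}=tR_\mu$. The equation always
determines a sequence of moments, and the question is whether they are the
moments of a positive measure. Bercovici and Voiculescu \cite{BV1995}
showed that they are for large $t$, and Nica and Speicher \cite{NS1996}
showed it for all $t\geq1$.

In the operator-valued theory \cite{V1995,S1998}, moments and cumulants
take values in a unital $C^*$-algebra $\cB$. The exponent can then be any
linear map $\eta:\cB\to\cB$, with
\[
R_{\mu^{\boxplus\eta}}=\eta\circ R_\mu .
\]
These powers were introduced, in answer to a question of Bercovici, by
Anshelevich, Belinschi, Fevrier and Nica \cite{ABFN}. Their Theorem~7.9
concerns the set $\Sigma(\cB)$ of positive distributions and the subset
$\Sigma^0(\cB)$ of distributions of bounded selfadjoint operators. It says
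that both sets are preserved by $\mu\mapsto\mu^{\boxplus\eta}$ whenever
$\eta-1$ is completely positive, where $1$ is the identity map of $\cB$.
The purpose of this paper is to give an elementary proof of that
statement, which is Theorem~\ref{thm:main} below.

\subsection{Relations with operator models}

The earlier proofs build operators and then identify their distributions.
In \cite{ABFN}, the distribution $\mu^{\boxplus\eta}$ is written as a
Boolean convolution power of $\mathbb{B}_{\eta-1}(\mu)$, where
$\mathbb{B}_\alpha$ is a semigroup extending the Boolean Bercovici-Pata
bijection. Each of the two operations is then given its own model.

Shlyakhtenko \cite{Sh2013} found a much shorter proof, in which
$\mu^{\boxplus\eta}$ is the distribution of $v^*Xv$ for a creation operator
$v$ free from $X$. It rests on the full Fock module, on the construction
and positivity of the amalgamated free product, on Voiculescu's canonical
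model for the cumulants, and on the description of freeness in
\cite{NSS2002}. Charlesworth and Jekel \cite{CJ2025} place $v$ on a smaller
module. They keep the free product, and identify the distribution of
$v^*Xv$ through fully matricial Cauchy and $R$-transforms. Both papers work
in $\Sigma^0(\cB)$.

The proof given here needs none of these constructions, and applies to
$\Sigma(\cB)$ directly. Besides the definition of free cumulants,
positivity requires only the elementary description of positive matrices
over $\cB$. The price is that we obtain no formula such as $v^*Xv$.

\subsection{Relations with Appell polynomials}

The idea is easiest to see when $\cB=\bC$. If $\kappa_n$ are the free
cumulants of $\mu$, put $C=\sum_{m,n\geq1}\kappa_{m+n}x^my^n$. In a
suitable basis of $\bC[X]$, the Gram matrix of $\mu$ is the matrix of
coefficients of $(1-C)^{-1}$. Passing to $\mu^{\boxplus t}$ replaces $C$ by
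$tC$, and
\begin{equation}\label{eqn:scalar}
\frac1{1-tC}=\frac1{1-C}
+(t-1)\,\frac1{1-tC}\,\Bigl(\frac1{1-C}-1\Bigr).
\end{equation}
The last factor is divisible by $xy$. So for $t\geq1$ this identity
deduces positivity of $(1-tC)^{-1}$ in a given degree from its positivity
in lower degrees. We will see that the same reasoning works over $\cB$.

The basis just mentioned consists of the free Appell polynomials, and the
formula for their inner products is due to Anshelevich
\cite[Section 3]{A2004}. Proposition~\ref{prop:form} is the $\cB$-valued
version of that formula, and we prove it in full. Iterating
(\ref{eqn:scalar}) produces a pattern which is also visible in the Fock
inner product used for Theorem~7.8 of \cite{ABFN}, and in the subordination
equation of \cite{BB2004}. To our knowledge, what is new is the use of this
identity to prove positivity without a model.

\subsection{Organization of the paper}

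Section~2 fixes notation. Section~3 expresses $\mu[P^*Q]$ in terms of
cumulants. Section~4 proves the $\cB$-valued form of (\ref{eqn:scalar}) and
deduces the theorem. Two examples are given in Section~5.

\section{Preliminaries}

\subsection{Words and distributions}

Let $\BX$ be the $*$-algebra of polynomials in a selfadjoint variable $X$
with coefficients in $\cB$. It is spanned by the \emph{words}
\[
w=b_0Xb_1\cdots Xb_n,\qquad b_0,\ldots,b_n\in\cB .
\]
We call $n\geq0$ the \emph{degree} of $w$, and the $n$ occurrences of $X$
its \emph{letters}. Factorizations of a word are always specified by the
positions of letters. The formulas that we write for words are linear or
conjugate linear in each coefficient, so they extend to polynomials.

A \emph{distribution} is a unital $\cB$-bimodule map $\mu:\BX\to\cB$. As in
\cite{ABFN}, the set of distributions is denoted by $\Dist$, and
$\Sigma(\cB)$ consists of the \emph{positive} ones, for which
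$\mu[P^*P]\geq0$ for all $P$. The subset $\Sigma^0(\cB)$ consists of the
maps $P\mapsto\mathbb{E}[P(x)]$, where $x$ is a selfadjoint element of a
$C^*$-algebra equipped with a conditional expectation $\mathbb{E}$ onto
$\cB$.

We use two standard facts. The second is needed only for the assertion
about $\Sigma^0(\cB)$.

\begin{enumerate}
\item[(i)] A matrix $[a_{ij}]\in M_N(\cB)$ is positive if and only if
$\sum_{i,j}b_i^*a_{ij}b_j\geq0$ for all $b_1,\ldots,b_N\in\cB$
\cite[Lemma IV.3.2]{T1979}.

\item[(ii)] A distribution $\mu\in\Sigma(\cB)$ lies in $\Sigma^0(\cB)$ if
and only if there is $M>0$ such that
\begin{equation}\label{eqn:bound}
\norm{\mu[Xb_1X\cdots b_{n-1}X]}\leq M^n\norm{b_1}\cdots\norm{b_{n-1}}
\end{equation}
for all $n\geq1$ and $b_i\in\cB$ \cite[Proposition 1.2]{PV2013}.
\end{enumerate}

\subsection{Cumulants and convolution powers}

The $R$-transform of $\mu\in\Dist$ assigns to each word
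$Xb_1X\cdots b_{n-1}X$, $n\geq1$, a \emph{free cumulant}
$R_\mu[Xb_1X\cdots b_{n-1}X]\in\cB$, which is multilinear in the $b_i$. We
recall its definition from \cite{S1998}.

Let $\pi\in NC(n)$ be a non-crossing partition of the letters of a word
$w$. Choose a block made of consecutive letters, and replace the subword
$X\cdots X$ that it spans by the value of $R_\mu$ on that subword. Repeat
until no letters remain. The result $R_\mu^{[\pi]}[w]\in\cB$ does not depend
on the choices. The cumulants are determined by the
\emph{moment-cumulant formula}
\begin{equation}\label{eqn:mc}
\mu[w]=\sum_{\pi\in NC(n)}R_\mu^{[\pi]}[w].
\end{equation}
Conversely, any multilinear choice of cumulants defines a distribution by
(\ref{eqn:mc}).

\begin{definition}
For $\mu\in\Dist$ and a linear map $\eta:\cB\to\cB$, the
\emph{convolution power} $\mu^{\boxplus\eta}\in\Dist$ is the distribution
with $R$-transform $\eta\circ R_\mu$.
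\end{definition}

\begin{remark}\label{rem:herm}
Call $\mu$ \emph{hermitian} if $\mu[P^*]=\mu[P]^*$ for all $P$. A positive
distribution is hermitian, because $\mu[(1+zP)^*(1+zP)]$ is selfadjoint for
$z=1$ and $z=i$.

Reversing the order of the letters permutes $NC(n)$, so the distribution
$w\mapsto\mu[w^*]^*$ has cumulants $R_\mu[w^*]^*$. Hence $\mu$ is hermitian
exactly when $R_\mu$ preserves adjoints. In particular, if $\mu$ is
hermitian and $\eta$ preserves adjoints, then $\mu^{\boxplus\eta}$ is
hermitian.
\end{remark}

\section{The form associated to an $R$-transform}

\begin{definition}\label{def:form}
$1^o$ A \emph{$k$-splitting} of a word $u$ is a factorization
$u=u_1\cdots u_kb$, where each $u_i$ is a word ending in $X$ and $b$ is the
last coefficient of $u$. In other words, it divides the letters of $u$ into
$k$ nonempty intervals. The value $k=0$ occurs only for words of degree
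zero.

$2^o$ For $\mu\in\Dist$ and words $u,v$, put
\begin{equation}\label{eqn:form}
\ip{u}{v}_\mu=\sum
b^*\,R_\mu\Bigl[u_k^*\cdots R_\mu\bigl[u_2^*\,R_\mu[u_1^*v_1]\,v_2\bigr]
\cdots v_k\Bigr]\,c .
\end{equation}
The sum is over all $k\geq0$ and all pairs of $k$-splittings
$u=u_1\cdots u_kb$ and $v=v_1\cdots v_kc$. For $k=0$ the term is $b^*c$.
\end{definition}

For instance,
\[
\ip{XaX}{XaX}_\mu=R_\mu[Xa^*XXaX]+R_\mu\bigl[Xa^*R_\mu[XX]\,aX\bigr].
\]
Formula (\ref{eqn:form}) defines a $\cB$-valued sesquilinear form on $\BX$.
For $a,b,c\in\cB$ it satisfies, term by term,
\begin{equation}\label{eqn:module}
\ip{Pb}{Qc}_\mu=b^*\ip{P}{Q}_\mu\,c,\qquad
\ip{P}{a^*Q}_\mu=\ip{aP}{Q}_\mu .
\end{equation}

\begin{definition}
Let $\mu\in\Dist$. A set $S$ of letters of a word $w$ determines a
factorization $w=w_0Xw_1\cdots Xw_j$, in which the displayed letters are
those of $S$. We call the words $w_0,\ldots,w_j$ the \emph{gaps} of $S$.
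Put
\[
w_S=\mu[w_0]X\mu[w_1]\cdots X\mu[w_j],\qquad T_\mu w=\sum_S w_S ,
\]
where the sum is over all sets of letters, the empty set included.
\end{definition}

Since $T_\mu w$ equals $w$ plus terms of lower degree, $T_\mu$ is a linear
bijection of $\BX$.

\begin{proposition}\label{prop:form}
If $\mu\in\Dist$ is hermitian, then
\begin{equation}\label{eqn:wick}
\mu[P^*Q]=\ip{T_\mu P}{T_\mu Q}_\mu,\qquad P,Q\in\BX .
\end{equation}
Consequently, $\mu$ is positive if and only if $\ip{P}{P}_\mu\geq0$ for all
$P\in\BX$.
\end{proposition}

\begin{proof}
Let $u,v$ be words, and expand $\mu[u^*v]$ by (\ref{eqn:mc}). Call a block
of $\pi$ a \emph{bridge} if it has letters in both $u^*$ and $v$. Let $S$
and $S'$ be the sets of letters of $u$ and of $v$ that belong to bridges.
The absence of crossings has two consequences.

(a) \emph{The bridges are nested.} Given two bridges, let $W$ be the one
whose last letter in $u^*$ comes later, and $V$ the other. That letter lies
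between the last letter of $V$ in $u^*$ and the first letter of $V$ in $v$,
hence so does all of $W$. Thus $k$ bridges, read from the inside out,
amount to a pair of $k$-splittings of $u_S$ and $v_{S'}$.

(b) \emph{Every other block lies within one gap of $S$ or of $S'$.} Such a
block stays on one side of $u^*v$. If a letter of a bridge separated two of
its letters, that bridge would cross it on its way to the other side.

Conversely, nested bridges together with arbitrary non-crossing partitions
of the gaps form a non-crossing partition.

Now fix the bridges and sum over the partitions of the gaps. By
(\ref{eqn:mc}), this replaces each gap $w$ in $v$ by $\mu[w]$, and each
reversed gap $w^*$ in $u^*$ by $\mu[w^*]=\mu[w]^*$. What remains is to
evaluate the bridges on $(u_S)^*v_{S'}$, which gives the term of
$\ip{u_S}{v_{S'}}_\mu$ indexed by the splittings in (a). Summing over the
splittings and over $S,S'$ proves (\ref{eqn:wick}). The last assertion
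follows because $T_\mu$ is onto.
\end{proof}

\section{Positivity of convolution powers}

A \emph{cut} of a word $u$ is a factorization $u=u'u''$ made immediately
after one of its letters. Thus $u'$ ends in $X$, and $u''$ has strictly
smaller degree than $u$.

\begin{lemma}\label{lem:resolvent}
Let $\mu\in\Dist$ and let $\eta:\cB\to\cB$ be linear. Put
$\nu=\mu^{\boxplus\eta}$ and $\alpha=\eta-1$. Then for all words $u,v$,
\begin{equation}\label{eqn:resolvent}
\ip{u}{v}_\nu=\ip{u}{v}_\mu+
\sum_{\substack{u=u'u''\\ v=v'v''}}
\bigl\langle u'',\,\alpha\bigl(\ip{u'}{v'}_\mu\bigr)\,v''\bigr\rangle_\nu ,
\end{equation}
where the sum is over all cuts of $u$ and of $v$.
\end{lemma}

\begin{proof}
Fix $k$-splittings $u=u_1\cdots u_kb$ and $v=v_1\cdots v_kc$, and define
linear maps $f_i:\cB\to\cB$ by $f_i(a)=R_\mu[u_i^*av_i]$. The corresponding
term of $\ip{u}{v}_\mu$ is $b^*\,(f_k\cdots f_1)(1)\,c$, where products of
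maps are compositions. The term of $\ip{u}{v}_\nu$ is the same with each
$f_i$ replaced by $\eta f_i$. By telescoping,
\[
(\eta f_k)\cdots(\eta f_1)=f_k\cdots f_1+
\sum_{j=1}^k(\eta f_k)\cdots(\eta f_{j+1})\;\alpha\;f_j\cdots f_1 .
\]
Evaluate at $1\in\cB$, multiply by $b^*$ and $c$, and sum over all pairs of
splittings. The left side gives $\ip{u}{v}_\nu$, and the first term on the
right gives $\ip{u}{v}_\mu$.

In the remaining terms put $u'=u_1\cdots u_j$ and $v'=v_1\cdots v_j$. A pair
of splittings together with an index $j$ is the same thing as a pair of
cuts, a pair of splittings of $u',v'$, and a pair of splittings of
$u'',v''$. Summing over the splittings of $u',v'$ turns
$(f_j\cdots f_1)(1)$ into $\ip{u'}{v'}_\mu$. Summing next over those of
$u'',v''$ gives the summand in (\ref{eqn:resolvent}).
\end{proof}

\begin{theorem}[{\cite[Theorem 7.9]{ABFN}}]\label{thm:main}
Let $\eta:\cB\to\cB$ be a linear map such that $\eta-1$ is completely
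positive.

$1^o$ If $\mu\in\Sigma(\cB)$, then $\mu^{\boxplus\eta}\in\Sigma(\cB)$.

$2^o$ If $\mu\in\Sigma^0(\cB)$, then $\mu^{\boxplus\eta}\in\Sigma^0(\cB)$.
\end{theorem}

\begin{proof}
Put $\nu=\mu^{\boxplus\eta}$ and $\alpha=\eta-1$.

$1^o$ The map $\eta$ is positive and so preserves adjoints. Hence $\mu$ and
$\nu$ are hermitian, by Remark~\ref{rem:herm}. By
Proposition~\ref{prop:form}, the form $\ip{\cdot}{\cdot}_\mu$ is positive,
and it suffices to show that $\ip{P}{P}_\nu\geq0$ for all $P$. We use
induction on the degree of $P$. In degree zero, $\ip{b}{b}_\nu=b^*b\geq0$.

Let $P$ be a sum of words of degree at most $n$, where $n\geq1$. List all
the cuts of all these words as $p_1q_1,\ldots,p_Nq_N$, so that each $q_i$
has degree less than $n$. The matrix $[\ip{p_i}{p_j}_\mu]$ is positive by
fact (i), since (\ref{eqn:module}) gives
\[
\sum_{i,j}b_i^*\ip{p_i}{p_j}_\mu\,b_j
=\Bigl\langle\sum_ip_ib_i,\sum_jp_jb_j\Bigr\rangle_\mu\geq0 .
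\]
As $\alpha$ is completely positive, the matrix
$[\alpha(\ip{p_i}{p_j}_\mu)]$ is also positive, and so equals $c^*c$ for
some $c=[c_{ri}]\in M_N(\cB)$. Put $Q_r=\sum_ic_{ri}q_i$.
Lemma~\ref{lem:resolvent} and (\ref{eqn:module}) now give
\[
\ip{P}{P}_\nu
=\ip{P}{P}_\mu+\sum_{i,j,r}\ip{q_i}{c_{ri}^*c_{rj}q_j}_\nu
=\ip{P}{P}_\mu+\sum_r\ip{Q_r}{Q_r}_\nu .
\]
Each $Q_r$ has degree less than $n$, so the right side is positive.

$2^o$ This is the usual Catalan estimate. Suppose that $\mu$ satisfies
(\ref{eqn:bound}). M\"obius inversion of (\ref{eqn:mc}) gives
$R_\mu[w]=\sum_{\pi\in NC(n)}\Moeb(\pi,1_n)\,\mu^{[\pi]}[w]$, where
$\mu^{[\pi]}$ is formed from $\mu$ as $R_\mu^{[\pi]}$ is from $R_\mu$
\cite{S1998}. Both $|NC(n)|$ and $|\Moeb(\pi,1_n)|$ are at most $4^n$
\cite[Lecture 13]{NS2006}. So $R_\mu$ satisfies the bound
(\ref{eqn:bound}) with $16M$ in place of $M$. Since $\norm{\eta}\geq1$, it
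holds for $R_\nu$ with $16\norm{\eta}M$, and then by (\ref{eqn:mc}) for
$\nu$ with $64\norm{\eta}M$. Part $1^o$ and fact (ii) give
$\nu\in\Sigma^0(\cB)$.
\end{proof}

\begin{remark}
The proof of $1^o$ never raises degrees. It therefore shows a little more.
If $\eta$ is as in the theorem, and $\mu$ is hermitian with
$\mu[P^*P]\geq0$ for all $P$ of degree at most $n$, then
$\mu^{\boxplus\eta}$ has the same property for the same $n$.
\end{remark}

\section{Examples}

\begin{example}
Let $\gamma$ be the semicircular distribution with variance $\beta$. Its
only nonzero cumulant is $R_\gamma[XbX]=\beta(b)$. Only splittings into
single letters contribute to (\ref{eqn:form}), so words of different
degrees are orthogonal, and
\[
\ip{b_0X\cdots Xb_n}{c_0X\cdots Xc_n}_\gamma
=b_n^*\,\beta\bigl(b_{n-1}^*\cdots\beta(b_0^*c_0)\cdots c_{n-1}\bigr)\,c_n .
\]
This is the familiar inner product of the Fock module for $\gamma$
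\cite{S1998}.
\end{example}

\begin{example}
Let $\cB=\bC$ and $\eta=t$, and let $C$ be as in the introduction. The
$k$-splittings in (\ref{eqn:form}) contribute $C^k$ to the generating
function of the form, so
\[
\sum_{m,n\geq0}\ip{X^m}{X^n}_\mu\,x^my^n=\frac1{1-C},
\]
and Lemma~\ref{lem:resolvent} is exactly (\ref{eqn:scalar}).

For $\mu=\frac12(\delta_{-1}+\delta_1)$ one has $\kappa_2=1$ and
$\kappa_4=-1$. Thus $\ip{X^2}{X^2}_\mu=\kappa_4+\kappa_2^2=0$, and for
$\nu=\mu^{\boxplus t}$ the lemma gives
\[
\ip{X^2}{X^2}_\nu=(t-1)\ip{X}{X}_\nu=(t-1)t .
\]
This is negative for $0<t<1$, which recovers the known fact that complete
positivity of $\eta$ alone does not suffice in Theorem~\ref{thm:main}. A
general converse, for tuples of variables, is proved in \cite{Sh2013}.
\end{example}

\end{document}
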